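\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pio}{\Pi^{\circ}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\hy}{\hat{y}}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Automorphisms and their lowest terms]{Automorphisms of upper cluster algebras and their lowest terms\\
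\vspace{0.3cm}{\footnotesize -- and a short proof that the twist is Donaldson--Thomas --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show that an automorphism of an upper cluster algebra is determined by the lowest terms of the images of a single cluster. The proof is a computation with one Jacobian determinant. We then deduce the theorem of Casals, Le, Sherman-Bennett and Weng that the Muller--Speyer twist of a positroid variety is the Donaldson--Thomas transformation, and hence a quasi-cluster automorphism. The quasi-equivalence of the source and target cluster structures follows. The argument treats all positroids at once and uses neither weaves nor a categorification of the positroid variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof that the Muller--Speyer twist is the Donaldson--Thomas transformation. There are two steps. First, we prove that two automorphisms of an upper cluster algebra are equal as soon as they agree to lowest order on one cluster. Second, we observe that both the twist and the Donaldson--Thomas transformation send each initial cluster variable to its inverse plus higher terms. At no point do we follow either map along a sequence of mutations.

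\subsection{Scientific Context}
Let $\Pio_\cP$ be the affine cone over the positroid stratum of a positroid $\cP$ \cite{Pos,KLS}. A reduced plabic graph $\bG$ for $\cP$ defines a target seed $\Sigma_T(\bG)$ and a source seed $\Sigma_S(\bG)$, and each of them makes $\bC[\Pio_\cP]$ a cluster algebra \cite{GL}. Two automorphisms of this ring are of interest.
\begin{itemize}
\item[(i)] The twist of Muller and Speyer \cite{MS17} is defined by linear algebra. Its definition gives no reason for it to send cluster variables to cluster variables.
\item[(ii)] The Donaldson--Thomas (DT) transformation is defined by a reddening sequence of mutations \cite{Kel,GS}, which exists by \cite{FS}. It is a quasi-cluster transformation by construction.
\end{itemize}
Casals, Le, Sherman-Bennett and Weng proved that they coincide \cite[Theorem B]{CLSW}. They associate a Demazure weave to $\bG$, identify $\Pio_\cP$ and its target seed with a moduli space of flags and a seed on it, and follow the flags through a geometric model of DT. Independently, Pressland \cite{Pre} proved that the twist is a quasi-cluster transformation, by reducing to connected positroids and comparing two Frobenius categorifications through a derived equivalence. Both papers also prove that $\Sigma_T(\bG)$ and $\Sigma_S(\bG)$ are related by a quasi-cluster transformation, as conjectured in \cite[Remark 4.7]{MS17} and \cite[Conjecture 1.1]{FSB}. Special cases had been settled in \cite{MaS,FSB}. The categorical approach has since been extended to relabeled plabic graphs by Wu \cite{Wu} and to arbitrary cluster characters by Fei \cite{Fei}.

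\subsection{Main Results}
Our tool is the following general statement. Frozen variables are inverted throughout.

\begin{mainthm}\label{thm:A}
Let $\cU$ be an upper cluster algebra and let $x_1,\dots,x_d$ be the variables of one seed, frozen ones included. Fix a monomial order on Laurent monomials in the $x_i$. Let $\sigma$ and $\delta$ be $\bC$-algebra automorphisms of $\cU$ such that $\sigma(x_i)$ and $\delta(x_i)$ have the same lowest term for every $i$. Then $\sigma=\delta$.\hfill$\Box$
\end{mainthm}

Neither automorphism is assumed to respect the cluster structure. If one of them does, the theorem shows that the other does too. This gives a new proof of \cite[Theorem B]{CLSW}:

\begin{mainthm}\label{thm:B}
Let $\bG$ be a reduced plabic graph for a positroid $\cP$. The Muller--Speyer twist $\tw:\Pio_\cP\to\Pio_\cP$ is a Donaldson--Thomas transformation of the seed $\Sigma_T(\bG)$. In particular, it is a quasi-cluster transformation of the target cluster structure.\hfill$\Box$
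\end{mainthm}

The terms have the meaning given to them in \cite{CLSW}, which is recalled in Definition \ref{def:DT}. That definition leaves some freedom in the frozen factors, and the proof identifies these as well: the pullback $\tw^*$ sends $x_i$ to $x_i^{-1}F_i(\hy)$, where the $F_i$ are the $F$-polynomials at the end of any reddening sequence.

\begin{cor}\label{cor:main}
The seed $\Sigma_S(\bG)$ is quasi-equivalent to a seed obtained from $\Sigma_T(\bG)$ by mutations. That is, the two seeds are related by a quasi-cluster transformation in the sense of \cite{Fra,FSB}.\hfill$\Box$
\end{cor}

Besides standard facts on cluster algebras, we use the existence of the cluster structure and of a reddening sequence, which are presupposed in (ii) above, and the formulas of Muller and Speyer for the twist. These are stated in Theorems \ref{thm:cluster} and \ref{thm:MS}. None of them asserts any compatibility of the twist with the cluster structure, and no result of \cite{CLSW} or \cite{Pre} is used. The dictionary between plabic graphs and weaves, \cite[Theorem A]{CLSW}, is the route to Theorem \ref{thm:B} in that paper and is of independent interest. We bypass it and do not reprove it.

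\medskip
\noindent{\bf Related references}. Recognizing DT from its leading behavior is an idea of Goncharov and Shen \cite[Section 3]{GS}, applied to Grassmannians by Weng \cite{Wen21}. Their criterion applies to a map already known to be a cluster transformation, and Theorem \ref{thm:A} removes that hypothesis. We have not found Theorem \ref{thm:A} in the literature. It is an elementary form of the principle that automorphisms of a log Calabi--Yau variety respect its volume form and act on its tropicalization, cf.~\cite{GHK,Liu}. Lowest and highest terms are played against each other in the work of Qin \cite{Qin}, and Fei \cite{Fei} uses the non-cancellation of leading terms under a tropical hypothesis. The extremality of the matchings in Section \ref{sec:twist} is due to Muller and Speyer \cite[Appendix B]{MS17}; we include a proof, by the usual height functions, in order to fix all signs. See \cite{Wen23,MMSV,AM} for more on dimers and $F$-polynomials.

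\medskip
\noindent{\bf Notation}. We write $[n]=\{1,\dots,n\}$, and $x^\beta=\prod_i x_i^{\beta_i}$ for $\beta\in\bZ^d$. The standard basis of $\bZ^d$ is $\mathbf e_1,\dots,\mathbf e_d$.

\section{Preliminaries}

This section fixes conventions and states the results on positroids that we quote.

\subsection{Preliminaries on Cluster Algebras}
Let $\Sigma=(x,\epsilon)$ be a seed in $K=\bC(x_1,\dots,x_d)$. Here $\epsilon_{ij}$ is the number of arrows $i\to j$ in its quiver minus the number of arrows $j\to i$. The indices $1,\dots,r$ are mutable and the others are frozen. Arrows between frozen vertices may be chosen arbitrarily. The \emph{exchange ratios} are
\[
\hy_k=\prod_{j}x_j^{\epsilon_{kj}},\qquad k\in[r],
\]
and $\fm$ denotes the ideal of $\bC[\hy_1,\dots,\hy_r]$ that they generate.

Let $L(\Sigma')$ be the ring of Laurent polynomials in the $d$ variables of a seed $\Sigma'$. The \emph{upper cluster algebra} $\cU=\cU(\Sigma)$ is the intersection of the rings $L(\Sigma')$ over all seeds $\Sigma'$ obtained from $\Sigma$ by mutations. It contains the variables of all these seeds \cite{FZ02}. Its fraction field is therefore $K$, and its automorphisms extend to $K$.

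A \emph{monomial order} is a translation-invariant total order on $\bZ^d$. The opposite of a monomial order is again one. The \emph{lowest term} of a nonzero $f\in L(\Sigma)$ is its term $cx^\beta$ with smallest exponent, and we put $\nu(f)=\beta$. Lowest terms are multiplicative, so they extend to $K^\times$. If the summands of a sum have pairwise distinct values of $\nu$, then the lowest term of the sum is that of the summand with smallest $\nu$.

\subsection{Preliminaries on Positroids and Plabic Graphs}
Let $\cP$ be a positroid of type $(m,n)$ with target Grassmann necklace $(I_1,\dots,I_n)$, indexed modulo $n$. Points of $\Pio_\cP$ are represented by $m\times n$ matrices $[v_1,\dots,v_n]$, with Pl\"ucker coordinates $\Delta_J$. Deleting a zero column affects neither the variety, nor the twist, nor the seeds, so we assume that there are none. The (right) \emph{twist} is
\[
\tw[v_1,\dots,v_n]=[v_1',\dots,v_n'],\qquad\text{where }\ \langle v_a',v_a\rangle=1\ \text{ and }\ \langle v'_a,v_b\rangle=0\ \text{ for } b\in I_a\setminus\{a\}.
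\]
It is an automorphism of $\Pio_\cP$ \cite[Corollary 6.8]{MS17}.

Let $\bG$ be a reduced plabic graph for $\cP$, with boundary vertices numbered clockwise. After contracting edges and inserting bivalent vertices, we may assume that $\bG$ is bipartite and that every boundary vertex is adjacent to a white vertex. Number its faces $1,\dots,d$, with the interior faces $1,\dots,r$ first. Strands turn left at white vertices and right at black ones. Let $S_i$ and $T_i$ be the sets of sources and of targets of the strands that have face $i$ on their left. For the boundary faces, the sets $T_i$ are the members of the necklace.

Across each edge $e$ draw an arrow $s(e)\to t(e)$ between the adjacent faces, with the white end of $e$ on its right. We identify edges with their arrows. The arrows circulate counterclockwise around black vertices and clockwise around white ones, and they alternately enter and leave each interior face. Let $B_i$ be the number of arrows leaving face $i$. Removing loops and $2$-cycles gives the quiver $Q_\bG$, whose frozen vertices are the boundary faces. The seeds $\Sigma_T(\bG)$ and $\Sigma_S(\bG)$ both have this quiver, and their variables are respectively
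\[
x_i=\Delta_{T_i}\qquad\text{and}\qquad \Delta_{S_i}.
\]

\begin{thm}\label{thm:cluster}
Let $\bG$ be a reduced plabic graph for $\cP$.
\begin{itemize}
\item[(i)] $\Sigma_T(\bG)$ and $\Sigma_S(\bG)$ are seeds in the function field of $\Pio_\cP$, and the upper cluster algebra of either one is $\bC[\Pio_\cP]$.
\item[(ii)] The quiver $Q_\bG$ has a reddening sequence.\hfill$\Box$
\end{itemize}
\end{thm}

Part (i) is the main theorem of \cite{GL}, cf.~\cite[Remark 2.16]{FSB}, combined with the equality of these cluster algebras with their upper cluster algebras \cite{MS16,Mul}. Part (ii) is \cite[Theorem 1.2]{FS}.

\subsection{Preliminaries on Matchings}
A \emph{matching} of $\bG$ is a set $M$ of edges that covers each interior vertex exactly once. Its boundary $\partial M\subset[n]$ is the set of boundary vertices that it covers. Put $z_e=x_{s(e)}^{-1}$ if $e$ ends on the boundary of the disk and $z_e=(x_{s(e)}x_{t(e)})^{-1}$ otherwise. The \emph{weight} of $M$ is
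\begin{equation}\label{eq:weight}
w(M)=\prod_{i=1}^d x_i^{B_i-1}\ \prod_{e\in M}z_e .
\end{equation}

\begin{thm}[\cite{MS17}]\label{thm:MS}
The following hold.
\begin{itemize}
\item[(i)] For every $m$-element subset $J\subset[n]$ we have $\tw^*(\Delta_J)=\sum_{\partial M=J}w(M)$.
\item[(ii)] For every face $i$ there is a matching $M_i$ with $\partial M_i=T_i$ and $w(M_i)=x_i^{-1}$. If $i$ is interior, then $M_i$ contains all arrows leaving $i$.
\item[(iii)] For every face $i$ we have $(\tw^*)^2(\Delta_{S_i})=x_i\prod_{a\in S_i}\Delta_{I_a}/\Delta_{I_{a+1}}$.\hfill$\Box$
\end{itemize}
\end{thm}

The matching $M_i$ consists of the edges whose upstream wedge contains the face $i$. Parts (i) and (ii) are Theorem 7.1 of \cite{MS17} together with the descriptions of these matchings and of the edge weights in Section 5 there. Part (iii) is \cite[Proposition 7.13]{MS17}, and it is needed only for Corollary \ref{cor:main}.

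\section{Automorphisms are Determined by their Lowest Terms}\label{sec:rigidity}

In this section we prove Theorem \ref{thm:A}. The seed $\Sigma=(x,\epsilon)$ is arbitrary and $\cU=\cU(\Sigma)$.

\subsection{The Jacobian of an automorphism}
Let $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_d$. For an automorphism $\varphi$ of $\cU$, define $J_\varphi\in K^\times$ by $\varphi(\Omega)=J_\varphi\,\Omega$. In coordinates,
\begin{equation}\label{eq:jac}
\det\Big(x_j\frac{\partial\varphi(x_i)}{\partial x_j}\Big)_{i,j}=J_\varphi\,\varphi(x_1)\cdots\varphi(x_d).
\end{equation}

\begin{lem}\label{lem:unit}
The function $J_\varphi$ is a unit of $\cU$.
\end{lem}

\begin{proof}
An exchange relation expresses $x_kx_k'$ in terms of the other variables, so a mutation changes $\Omega$ only by a sign. Hence, for $f_1,\dots,f_d\in\cU$ and any seed $\Sigma'=(x',\epsilon')$ obtained by mutations,
\[
\{f_1,\dots,f_d\}:=\frac{\mathrm{d}f_1\wedge\dots\wedge \mathrm{d}f_d}{\Omega}=\pm\det\Big(x'_j\frac{\partial f_i}{\partial x'_j}\Big)_{i,j}\in L(\Sigma').
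\]
Thus $\{f_1,\dots,f_d\}\in\cU$. For the same reason, in every such seed,
\[
J_\varphi=\pm\frac{\{\varphi(x'_1),\dots,\varphi(x'_d)\}}{\varphi(x_1'\cdots x_d')}.
\]
Applying $\varphi^{-1}$ shows that $\varphi^{-1}(J_\varphi)$ is an element of $\cU$ divided by $x_1'\cdots x_d'$, so it lies in $L(\Sigma')$. As $\Sigma'$ is arbitrary, $\varphi^{-1}(J_\varphi)\in\cU$, and so $J_\varphi\in\cU$. Likewise $J_{\varphi^{-1}}\in\cU$, and the chain rule gives $J_\varphi\cdot\varphi(J_{\varphi^{-1}})=1$.
\end{proof}

\begin{lem}\label{lem:nocancel}
For every automorphism $\varphi$ of $\cU$ and every monomial order, the map $\beta\mapsto\nu(\varphi(x^\beta))$ is injective on $\bZ^d$. Consequently, for a nonzero $f=\sum_\beta c_\beta x^\beta\in\cU$, the lowest term of $\varphi(f)$ is the lowest term of the nonzero summand $c_\beta\varphi(x^\beta)$ with smallest $\nu$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:unit}, $J_\varphi$ is a unit of $L(\Sigma)$, so $J_\varphi=cx^\gamma$ with $c\in\bC^\times$. Let $a_ix^{\alpha_i}$ be the lowest term of $\varphi(x_i)$, and put $a=\prod_i a_i$ and $\alpha=\sum_i\alpha_i$. The operator $x_j\,\partial/\partial x_j$ multiplies each monomial by a scalar. Hence every exponent on the left side of \eqref{eq:jac} is at least $\alpha$, and the coefficient of $x^\alpha$ there is $a\det(\alpha_1,\dots,\alpha_d)$. The lowest term of the right side is $ca\,x^{\gamma+\alpha}$. Therefore $\gamma\geq0$.

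This inequality holds for every monomial order, including the opposite one, so $\gamma=0$. Comparing coefficients of $x^\alpha$ now gives $\det(\alpha_1,\dots,\alpha_d)=c\neq0$. Thus $\beta\mapsto\nu(\varphi(x^\beta))=\sum_i\beta_i\alpha_i$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Put $\varphi=\delta^{-1}\sigma$ and write $\varphi(x_i)=\sum_\beta c_\beta x^\beta$. Then $\delta(\varphi(x_i))=\sigma(x_i)$ has the same lowest term as $\delta(x_i)$. By Lemma \ref{lem:nocancel} for $\delta$, this term comes from a single summand $c_\beta\delta(x^\beta)$, and injectivity forces $\beta=\mathbf e_i$ and $c_\beta=1$. So $x_i$ is a term of the Laurent polynomial $\varphi(x_i)$. Exchanging $\sigma$ and $\delta$, it is also a term of $\varphi^{-1}(x_i)$.

Now let $\nu$ refer to an \emph{arbitrary} monomial order. Then
\[
\mathbf e_i=\nu\big(\varphi(\varphi^{-1}(x_i))\big)\ \leq\ \nu(\varphi(x_i))\ \leq\ \mathbf e_i .
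\]
The first inequality is Lemma \ref{lem:nocancel} for $\varphi$ and $f=\varphi^{-1}(x_i)$, which has $x_i$ as a term. The second holds because $x_i$ is a term of $\varphi(x_i)$. So $x_i$ is the lowest term of $\varphi(x_i)$ both for an order and for its opposite, and is therefore its only term. Thus $\varphi(x_i)=x_i$ for all $i$, and $\sigma=\delta$.\hfill$\Box$

\begin{rmk}
The frozen variables must be inverted. The automorphism $(x_1,x_2)\mapsto(x_1,x_2+x_1^2)$ of $\bC[x_1,x_2]$ has the same lowest terms as the identity when monomials are ordered by degree first.\hfill$\Box$
\end{rmk}

\section{The Lowest Terms of the Twist}\label{sec:twist}

We return to $\Sigma=\Sigma_T(\bG)$. The goal of this section is the following consequence of Theorem \ref{thm:MS}.

\begin{prop}\label{prop:twist}
The monomials $\hy_1,\dots,\hy_r$ are algebraically independent, and $\tw^*(x_i)\in x_i^{-1}(1+\fm)$ for every face $i$.
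\end{prop}

We first record the combinatorial property of $M_i$ that is needed.

\begin{lem}\label{lem:path}
Fix a face $i$. Every interior face can be reached from a boundary face by an oriented path of arrows that do not belong to $M_i$.
\end{lem}

\begin{proof}
Let $k$ be an interior face. Compare the exponents of $x_k$ in \eqref{eq:weight} and in $w(M_i)=x_i^{-1}$. If $k\neq i$, we find that $M_i$ contains exactly $B_k-1$ of the arrows incident to $k$. If $k=i$, it contains exactly $B_k$ of them, and these are the arrows leaving $k$. In both cases one of the $B_k$ arrows entering $k$ is not in $M_i$.

We can therefore walk backwards from any interior face, avoiding $M_i$, until we reach a boundary face or close up a simple oriented cycle of interior faces. Suppose the latter happens. The edges of $\bG$ crossed by the cycle all have their white end on the same side of it. So the number of these edges in a matching is the absolute difference between the numbers of black and white vertices enclosed, whatever the matching. This number is positive, because for a face $k$ on the cycle the matching $M_k$ contains the arrow of the cycle that leaves $k$. Hence $M_i$ meets the cycle, a contradiction.
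\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Call an integer function $h$ on faces a \emph{height function} if it vanishes on the boundary faces, and put $\nabla h(e)=h(t(e))-h(s(e))$. If $\nabla h=0$, then $h=0$. An interior face $k$ has as many incoming as outgoing arrows, so the product of $z_e$ over the former divided by the product over the latter is $\hy_k$. Hence
\begin{equation}\label{eq:height}
\prod_e z_e^{\nabla h(e)}=\prod_{k=1}^r\hy_k^{\,h(k)}.
\end{equation}

Let $E$ and $V$ be the sets of edges and interior vertices of $\bG$. Let $\Lambda\subset\bZ^E$ be the lattice of vectors whose sum over the edges at $v\in V$ is a number independent of $v$, called the degree. Matchings have degree $1$, and each $\nabla h$ has degree $0$. Formula \eqref{eq:weight}, with its first factor raised to the degree, extends $w$ to a homomorphism from $\Lambda$ to the group of Laurent monomials. It is surjective by Theorem \ref{thm:MS}(ii). Every component of $\bG$ meets the boundary, so the $|V|$ vertex sums are linearly independent and $\Lambda$ has rank $|E|-|V|+1$. By Euler's formula this rank is $d$, so $w$ is also injective. Thus \eqref{eq:height} equals $1$ only for $h=0$, which proves the independence of the $\hy_k$.

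Now let $M$ be a matching with $\partial M=T_i$. It contains the same boundary edges as $M_i$, so their symmetric difference is a disjoint union of cycles of $\bG$. Along each cycle the edges alternate between $M$ and $M_i$, and the arrows alternate between pointing in and pointing out. Adding the indicator functions of the enclosed regions, with suitable signs, gives a height function $h$ with
\[
\nabla h=\mathbf 1_M-\mathbf 1_{M_i},\qquad\text{and so}\qquad w(M)=x_i^{-1}\prod_{k=1}^r\hy_k^{\,h(k)}
\]
by \eqref{eq:height}. The function $h$ does not decrease along an arrow outside $M_i$, so $h\geq0$ by Lemma \ref{lem:path}. Moreover $h=0$ only for $M=M_i$. Summing over $M$ and using Theorem \ref{thm:MS}(i) gives $\tw^*(x_i)\in x_i^{-1}(1+\fm)$.
\end{proof}

\section{The Twist is Donaldson--Thomas}

We now combine the two previous sections to prove Theorem \ref{thm:B} and Corollary \ref{cor:main}. The one remaining ingredient is the standard shape of a DT transformation, derived in the Appendix.

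\subsection{Proof of Theorem \ref{thm:B}}
By Theorem \ref{thm:cluster}, $\tw^*$ is an automorphism of $\cU=\cU(\Sigma_T(\bG))$ and the quiver has a reddening sequence. By Proposition \ref{prop:twist}, the exponent vectors of the $\hy_k$ are linearly independent. Proposition \ref{prop:DT} therefore provides a DT transformation $\delta$ of $\cU$ with $\delta(x_i)=x_i^{-1}F_i(\hy)\in x_i^{-1}(1+\fm)$.

Extend the exponent vectors of the $\hy_k$ to a basis of $\mathbb Q^d$ and order $\bZ^d$ lexicographically in that basis. These exponent vectors are then positive. So $\delta(x_i)$ has lowest term $x_i^{-1}$, and by Proposition \ref{prop:twist} so does $\tw^*(x_i)$. Theorem \ref{thm:A} gives $\tw^*=\delta$.\hfill$\Box$

\begin{exmp}
Take the top stratum of $\Gr(2,4)$ and the square graph whose interior face has label $24$. Arrows go from this face to the faces $12$ and $34$, and come to it from $23$ and $14$. Thus $\hy=\Delta_{12}\Delta_{34}/(\Delta_{23}\Delta_{14})$, and the definition of the twist gives
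\[
\tw^*(\Delta_{24})=\frac{\Delta_{13}}{\Delta_{23}\Delta_{14}}=\Delta_{24}^{-1}(1+\hy).
\]
The reddening sequence is the single mutation $\Delta_{24}\mapsto\Delta_{13}$, with $F$-polynomial $1+\hy$.\hfill$\Box$
\end{exmp}

\subsection{Proof of Corollary \ref{cor:main}}
As in \cite{CLSW}, we use the square of the twist. By Theorem \ref{thm:B}, $\tw^*$ permutes the quasi-equivalence classes of the seeds obtained from $\Sigma_T(\bG)$ by mutations, and so does $(\tw^*)^{-2}$. It is therefore enough to show that $(\tw^*)^2\Sigma_S(\bG)$ is quasi-equivalent to $\Sigma_T(\bG)$. By Theorem \ref{thm:MS}(iii), its variables are
\[
\tilde x_i=x_i\prod_{a\in S_i}q_a,\qquad q_a=\Delta_{I_a}/\Delta_{I_{a+1}},
\]
and the $q_a$ are monomials in the frozen variables of $\Sigma_T(\bG)$. The monomials $\tilde x_i$ generate the field $K$, so their exponent matrix is invertible over $\bZ$. This matrix is block triangular, so the two seeds have the same group of frozen monomials.

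It remains to compare exchange ratios. The label of a face adjacent to an interior face $k$ differs from $S_k$ exactly in the two strands crossing their common edge. Each time a strand passes the face $k$, it crosses two consecutive edges of it, one with an incoming arrow and one with an outgoing arrow. Since also $\sum_j\epsilon_{kj}=0$, we get $\sum_{j:\,a\in S_j}\epsilon_{kj}=0$ for every $a\in[n]$. Hence the $q_a$ cancel, and $\prod_j\tilde x_j^{\epsilon_{kj}}=\hy_k$.\hfill$\Box$

\appendix
\section{Quasi-Cluster Donaldson--Thomas Transformations}

This appendix recalls the definitions and the standard construction of a DT transformation from a reddening sequence. The seed $\Sigma=(x,\epsilon)$ is arbitrary, and matrices are written in blocks with the mutable indices first.

Two seeds are \emph{quasi-equivalent} if their frozen variables generate the same multiplicative group, corresponding mutable variables differ by elements of this group, and their exchange ratios are equal. Quasi-equivalent seeds have the same Laurent ring, and they remain quasi-equivalent when both are mutated at the same vertex \cite{Fra}, \cite[Section 2]{FSB}.

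To \emph{frame} the mutable part of a quiver is to add a frozen vertex $k'$ and an arrow $k\to k'$ for each mutable $k$. A mutation sequence is \emph{reddening} if, after it is applied to the framed quiver, no arrow points from a mutable vertex to a frozen one \cite{Kel}.

\begin{defn}\label{def:DT}
An automorphism $\sigma$ of $K$ is a \emph{quasi-cluster transformation} if there are a mutation sequence $\mu$ and a matrix $P\in\GL_d(\bZ)$ such that, with $(x',\epsilon')=\mu(\Sigma)$ and after a relabeling of its mutable vertices,
\[
P=\begin{pmatrix}\id&*\\0&*\end{pmatrix},\qquad \sigma(x_i)=\prod_j (x'_j)^{P_{ij}},\qquad P^{t}\epsilon P=\epsilon'.
\]
It is a \emph{DT transformation} if in addition $\mu$ is reddening and the lower right block of $P$ is $-\id$. We use the same names for an automorphism of a variety whose pullback is $\sigma$.\hfill$\Box$
\end{defn}

This is the definition in the Appendix of \cite{CLSW}, which follows \cite{SW} and is phrased in terms of the matrix $(P^t)^{-1}$. The mutable rows of the identity $\epsilon P=(P^t)^{-1}\epsilon'$ say that $\sigma(\hy_k)=\hy'_k$. So $\sigma(\Sigma)$ is quasi-equivalent to $\mu(\Sigma)$. It follows that $\sigma$ permutes the quasi-equivalence classes of the seeds obtained from $\Sigma$ by mutations, hence their Laurent rings, and restricts to an automorphism of $\cU$.

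\begin{prop}\label{prop:DT}
Suppose that the $\hy_k$ are algebraically independent and that $\mu$ is a reddening sequence. Let $F_i$ be the $F$-polynomials of $\mu(\Sigma)$, suitably labeled, with $F_i=1$ for frozen $i$. Then $F_i(\hy)\in1+\fm$, and $\delta(x_i)=x_i^{-1}F_i(\hy)$ defines a DT transformation.
\end{prop}

\begin{proof}
Let $(x',\epsilon')=\mu(\Sigma)$. We apply the separation formula \cite[Corollary 6.3]{FZ07} to the exchange matrix $\epsilon^t$, for which the framing gives principal coefficients. It reads
\[
x'_j=F_j(\hy)\prod_i x_i^{G_{ji}},
\]
where $G$ is an integer matrix whose mutable block has the $g$-vectors as its rows. Each $F_j$ has constant term $1$ \cite[Theorem 1.7]{DWZ}. At the end of a reddening sequence the $c$-vectors are the negatives of the standard basis vectors, in some order \cite[Proposition 2.10]{BDP}. The same then holds for the $g$-vectors, which form the dual basis \cite[Theorem 1.2]{NZ}. After relabeling,
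\[
G=\begin{pmatrix}-\id&*\\0&\id\end{pmatrix},\qquad\text{so that}\qquad G^2=\id .
\]
Take $P=-G$. It has the block form required of a DT transformation, and $\prod_j(x_j')^{P_{ij}}=x_i^{-1}F_i(\hy)$. In particular $\delta$ is an automorphism of $K$.

It remains to check that $P^t\epsilon P=\epsilon'$. The form $\sum_{i,j}\epsilon_{ij}\dlog x_i\wedge\dlog x_j$ is invariant under mutation \cite{GSV,FG}. This means that $\epsilon=W^t\epsilon'W$, where
\[
W_{ji}=\frac{x_i}{x_j'}\frac{\partial x'_j}{\partial x_i}=G_{ji}+\frac{x_i\,\partial F_j(\hy)/\partial x_i}{F_j(\hy)} .
\]
The last fraction has its numerator in $\fm$ and its denominator in $1+\fm$. Setting the independent variables $\hy_k$ to zero gives $\epsilon=G^t\epsilon'G$. Since $G^2=\id$, this is the required identity.
\end{proof}

\begin{thebibliography}{MMSV24}

\bibitem[AM26]{AM} N.~Anderson and G.~Musiker. Extremal matchings and height functions. arXiv:2606.11335, 2026.

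\bibitem[BDP14]{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin. On maximal green sequences. \emph{Int. Math. Res. Not.}, 2014(16):4547--4586.

\bibitem[CLSW23]{CLSW} R.~Casals, I.~Le, M.~Sherman-Bennett and D.~Weng. Demazure weaves for reduced plabic graphs (with a proof that Muller--Speyer twist is Donaldson--Thomas). arXiv:2308.06184, 2023.

\bibitem[DWZ10]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky. Quivers with potentials and their representations II: applications to cluster algebras. \emph{J. Amer. Math. Soc.}, 23:749--790, 2010.

\bibitem[Fei26]{Fei} J.~Fei. Syzygy transformations of cluster characters and geometric twists. arXiv:2609.10090, 2026.

\bibitem[FG09]{FG} V.~Fock and A.~Goncharov. Cluster ensembles, quantization and the dilogarithm. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:865--930, 2009.

\bibitem[Fra16]{Fra} C.~Fraser. Quasi-homomorphisms of cluster algebras. \emph{Adv. in Appl. Math.}, 81:40--77, 2016.

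\bibitem[FS18]{FS} N.~Ford and K.~Serhiyenko. Green-to-red sequences for positroids. \emph{J. Combin. Theory Ser. A}, 159:164--182, 2018.

\bibitem[FSB22]{FSB} C.~Fraser and M.~Sherman-Bennett. Positroid cluster structures from relabeled plabic graphs. \emph{Algebr. Comb.}, 5:469--513, 2022.

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky. Cluster algebras I: Foundations. \emph{J. Amer. Math. Soc.}, 15:497--529, 2002.

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky. Cluster algebras IV: Coefficients. \emph{Compos. Math.}, 143:112--164, 2007.

\bibitem[GHK15]{GHK} M.~Gross, P.~Hacking and S.~Keel. Birational geometry of cluster algebras. \emph{Algebr. Geom.}, 2:137--175, 2015.

\bibitem[GL23]{GL} P.~Galashin and T.~Lam. Positroid varieties and cluster algebras. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 56:859--884, 2023.

\bibitem[GS18]{GS} A.~Goncharov and L.~Shen. Donaldson--Thomas transformations of moduli spaces of $G$-local systems. \emph{Adv. Math.}, 327:225--348, 2018.

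\bibitem[GSV05]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein. Cluster algebras and Weil--Petersson forms. \emph{Duke Math. J.}, 127:291--311, 2005.

\bibitem[Kel17]{Kel} B.~Keller. Quiver mutation and combinatorial DT-invariants. arXiv:1709.03143, 2017.

\bibitem[KLS13]{KLS} A.~Knutson, T.~Lam and D.~Speyer. Positroid varieties: juggling and geometry. \emph{Compos. Math.}, 149:1710--1752, 2013.

\bibitem[Liu26]{Liu} Y.~Liu. Special valuations and automorphisms of affine log Calabi--Yau varieties. arXiv:2609.22737, 2026.

\bibitem[MaS16]{MaS} B.~Marsh and J.~Scott. Twists of Pl\"ucker coordinates as dimer partition functions. \emph{Comm. Math. Phys.}, 341:821--884, 2016.

\bibitem[MMSV24]{MMSV} K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett and A.~Vidinas. Dimer face polynomials in knot theory and cluster algebras. arXiv:2408.11156, 2024.

\bibitem[MS16]{MS16} G.~Muller and D.~Speyer. Cluster algebras of Grassmannians are locally acyclic. \emph{Proc. Amer. Math. Soc.}, 144:3267--3281, 2016.

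\bibitem[MS17]{MS17} G.~Muller and D.~Speyer. The twist for positroid varieties. \emph{Proc. Lond. Math. Soc.}, 115:1014--1071, 2017.

\bibitem[Mul14]{Mul} G.~Muller. $\mathcal A=\mathcal U$ for locally acyclic cluster algebras. \emph{SIGMA}, 10:094, 2014.

\bibitem[NZ12]{NZ} T.~Nakanishi and A.~Zelevinsky. On tropical dualities in cluster algebras. \emph{Contemp. Math.}, 565:217--226, 2012.

\bibitem[Pos06]{Pos} A.~Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764, 2006.

\bibitem[Pre23]{Pre} M.~Pressland. Quasi-coincidence of cluster structures on positroid varieties. arXiv:2307.13369, 2023.

\bibitem[Qin24]{Qin} F.~Qin. Bases for upper cluster algebras and tropical points. \emph{J. Eur. Math. Soc.}, 26:1255--1312, 2024.

\bibitem[SW21]{SW} L.~Shen and D.~Weng. Cluster structures on double Bott--Samelson cells. \emph{Forum Math. Sigma}, 9:e66, 2021.

\bibitem[Wen21]{Wen21} D.~Weng. Donaldson--Thomas transformation of Grassmannian. \emph{Adv. Math.}, 383:107721, 2021.

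\bibitem[Wen23]{Wen23} D.~Weng. $F$-polynomials of Donaldson--Thomas transformations. arXiv:2303.03466, 2023.

\bibitem[Wu26]{Wu} Y.~Wu. Quasi-equivalence of relabeled positroid cluster structures. arXiv:2609.30637, 2026.

\end{thebibliography}

\end{document}
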